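\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Braiding Families of Knots in Contact 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of transverse links in a closed contact 3-manifold is weakly homotopy equivalent to the space of closed braids that are allowed to touch the binding of a supporting open book, integral or rational. We also find the Markov moves needed for families with $k$ parameters. There is one of order $j$ for each $j$ with $2j-1\le k$, and none of them can be omitted.
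\end{abstract}
\maketitle

\section{Introduction}

Alexander's braiding theorem \cite{Al} was extended to transverse links in the standard contact $\R^3$ by Bennequin \cite{Be}. Mitsumatsu and Mori \cite{MM} and Pavelescu \cite{Pa} carried it over to contact structures supported by open books. Cieliebak and Volkov \cite{CV} gave a detailed proof in which the open book may move by a small isotopy, and So \cite{So} treated rational open books.

Markov's theorem \cite{Ma} was extended to open books by Skora \cite{Sk} and Sundheim \cite{Su}. Its transverse form is due to Orevkov and Shevchishin \cite{OS} and Wrinkle \cite{Wr} in $\R^3$, and to Pavelescu \cite{Pa} in integral open books. Together, the transverse Alexander and Markov theorems compute $\pi_0$ of the space of transverse links. The higher homotopy of this space has been studied for particular links, such as unknots \cite{FMP}, but we know of no description of it by braids.

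In this paper we give one. Call a link a generalized braid if it is positively transverse to the pages away from the binding and positively tangent to the binding wherever it meets it. We prove that \emph{the space of transverse links is weakly homotopy equivalent to the space of generalized braids} (Theorem \ref{equiv}). This holds for every rational open book and every contact form that it supports, and both are kept fixed.

We also determine how the links in a family need to meet the binding. A family with $k$ parameters which is braided over the boundary of the parameter ball can be deformed to a family of braids undergoing ordinary positive Markov moves, at most $k$ at a time (Theorems \ref{alex} and \ref{weight}). One would like the same to hold when Markov moves already occur over the boundary. This is true for $k\le2$ and false for $k=3$. For each $j$ there is an explicit move of order $j$ and codimension $2j-1$. These moves suffice (Theorem \ref{weight}) and each is necessary (Theorem \ref{sharp}). The case $k=1$ gives the transverse Markov theorem for rational open books, and the case $k=2$ gives the relations among Markov moves.

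Pushing the unbraided part of a link along the characteristic foliations of the pages is the method of \cite{Pa,CV}. Wrinkles and shadows come from \cite{Be,OS}, and generalized braids are modelled on the monotone isotopies of \cite{OS}. Our insertion of many small loops is in the spirit of convex integration \cite{Gr}. The earlier proofs rely on a list of the generic singularities with at most one parameter. We replace this list by wrinkles that never undo one another, and by a normal form at the binding built from outer functions. The earlier braiding theorems are not used.

\section{Contact Structures and Open Book Decompositions}

Let $M$ be a closed, connected, oriented 3-manifold. Contact forms satisfy $\alpha\wedge d\alpha>0$. Fix a finite disjoint union $\Lambda$ of circles $\R/\Z$, with coordinate $s$. A \emph{link} is a smooth embedding $\gamma:\Lambda\to M$, and it is \emph{transverse} if $\alpha(\gamma')>0$. We write $\T(\alpha)$ for the space of transverse links.

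A \emph{family} of links or functions over a space $P$ is a map $p\mapsto\gamma_p$ which is continuous for the $C^\infty$ topology. We also regard it as a map on $P\times\Lambda$. A \emph{unit} is a family of nowhere zero complex functions. Cut-off functions are continuous in $p$ and smooth in the other variables.

\begin{theorem}[Gray, see \cite{Ge}]\label{gray}
Let $\alpha_t$ be a smooth path of contact forms on $M$. Define $Y_t\in\ker\alpha_t$ by $\iota_{Y_t}d\alpha_t=-\dot\alpha_t$ on $\ker\alpha_t$. Then the flow of $Y_t$ carries $\ker\alpha_0$ to $\ker\alpha_t$.
\end{theorem}

The flow depends smoothly on parameters. Hence the spaces $\T(\alpha)$ form a locally trivial bundle over any finite-dimensional family of contact forms.

A \emph{rational open book} \cite{BEV} consists of a nonempty oriented link $B$ and a fibration $\theta:M\setminus B\to\R/2\pi\Z$ of the following form. Each component of $B$ has a tubular neighborhood with positive coordinates $z\in\R/2\pi\Z$ and $w=re^{i\varphi}$, $r<1$, in which $z$ orients $B$ and
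\[
\theta=m\varphi+nz,\qquad m,n\in\Z,\quad m\ge1.
\]
The open book is \emph{integral} if every $m$ is $1$. We put $r=1$ outside these tubes, and we call the discs $z=\mathrm{const}$ \emph{levels}. The form $r^2d\theta$ is smooth and vanishes on $B$. A contact form $\alpha$ is \emph{supported} by the open book if $\alpha>0$ on $B$ and $d\theta\wedge d\alpha>0$ off $B$.

A link is a \emph{generalized braid} if $d\theta(\gamma')>0$ off $B$ and $\gamma'$ is a positive multiple of $\partial_z$ at every point on $B$. It is a \emph{braid} if moreover it misses $B$. The space $\B$ of generalized braids involves no contact structure.

An isotopy of $M$ is \emph{page preserving} if it fixes $B$ pointwise and preserves $\theta$. It then preserves $\B$. Near $B$ it preserves the argument of the local function $we^{inz/m}$, and therefore multiplies $w$ by a smooth nowhere zero function.

The next lemma is Giroux's interpolation between supported forms \cite{Gi}.

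\begin{lemma}\label{interp}
Let $\alpha_0,\alpha_1$ be supported contact forms. There is a form $\mu=\sigma(r)d\theta$, with $\sigma>0$ off $B$ and $\sigma=r^2$ near $B$, such that the forms $\alpha_{t,T}=(1-t)\alpha_0+t\alpha_1+T\mu$ satisfy the following.
\begin{enumerate}
\item They are contact for $t\in\{0,1\}$ and $T\ge0$, and for all $t\in[0,1]$ when $T$ is large.
\item For $t\in\{0,1\}$, the Gray isotopy of $T\mapsto\alpha_{t,T}$ is page preserving.
\item A compact family in $\B$ is transverse to all $\alpha_{t,T}$ with $T$ large. A generalized braid transverse to $\alpha_{t,T}$ remains transverse when $T$ increases.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha_t=\alpha_{t,0}$. Take $\sigma$ nondecreasing, and constant outside a tube so thin that $m\alpha_t(\partial_z)-n\alpha_t(\partial_\varphi)>0$ in it. We have
\[
\alpha_{t,T}\wedge d\alpha_{t,T}=\alpha_t\wedge d\alpha_t+T(\mu\wedge d\alpha_t+\alpha_t\wedge d\mu).
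\]
Here $\mu\wedge d\alpha_t>0$ off $B$, while $\alpha_t\wedge d\mu$ is nonnegative everywhere and positive on $B$. This gives (1). The vector field $Y$ of Theorem \ref{gray} vanishes on $B$ and satisfies $\mu(Y)=-d\alpha_{t,T}(Y,Y)=0$, which gives (2). For a generalized braid, $\mu(\gamma')\ge0$, with equality only on $B$, where $\alpha_t(\gamma')>0$. This gives (3).
\end{proof}

We shall work with a version of the Thurston--Winkelnkemper form \cite{TW} whose characteristic foliations on the pages are gradient flows.

\begin{lemma}\label{model}
There are a supported contact form $\alpha_*$, a 1-form $\beta$, and a vector field $X$ on $M$ with flow $\Phi_t$, such that the following hold for the convex cone field $C=\{V:\alpha_*(V)>0,\ \beta(V)>0\}$.
\begin{enumerate}
\item Near $B$ we have $X=-\frac r2\partial_r$ and
\[
\alpha_*=h(r)(dz+Kr^2d\theta),\qquad\beta=h(r)(dz-Kr^2d\theta),
\]
where $h>0$ and $K>0$ is a constant.
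\item Off $B$, the form $\alpha_*-\beta$ is a positive multiple of $d\theta$, and $\alpha_*,\beta,d\theta$ annihilate $X$. The forms $\alpha_*,\beta$ are independent where $X\ne0$. At zeros of $X$ off $B$, the cone $C$ is empty.
\item $d\Phi_t(C)\subset C$ for $t\ge0$.
\item Let $\mathcal S$ be the closed set of points whose forward orbits do not converge to $B$. Then $\mathcal S\cap\{X\neq0\}$ is a countable union of compact sets. Each lies in a $C^1$ surface whose tangent planes along that set miss $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=r^{-2}$. Choose a smooth family of complex structures $J$ on the pages for which $y+iz$ is holomorphic when $y\ge2$. Take a function of $y$ which vanishes for $y\le2$, has positive second derivative for $y>2$, and equals $y^2/2+\mathrm{const}$ for $y\ge3$. Add to it a small multiple of a function which is strictly subharmonic on each page for $y\le4$ and vanishes for $y\geq5$. Such a function exists on each page, and a partition of unity in $\theta$ gives a global one. The sum $\phi$ is strictly subharmonic on every page. After a generic perturbation supported in $y<5$, its critical points on each page are isolated.

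Extend the forms $-d\phi\circ J$ on the pages to a 1-form $\lambda$ on $M\setminus B$ which equals $y\,dz$ for $y\geq6$. Let $X$ be the gradient of $\phi$ on the pages for the metric $d\lambda(\cdot,J\cdot)$. Near $B$ it is $y\partial_y=-\frac r2\partial_r$, so it extends by zero over $B$. We have $\lambda(X)=0$ and
\[
\mathcal L_X\lambda=\iota_Xd\lambda=\lambda+g\,d\theta,
\]
where $g$ vanishes near $B$. Fix $K>\max|g|$. Contracting with $X$, which is nonzero on a dense set, shows that $(\lambda+Kd\theta)\wedge d\lambda=(K-g)\,d\theta\wedge d\lambda>0$.

Choose a smooth function $h$ of $r^2$ with $dh/dr<0$ for $r>0$ and $h=r^{-2}$ for $y\le7$. Put $\alpha_*=r^2h(\lambda+Kd\theta)$ and $\beta=r^2h(\lambda-Kd\theta)$. Then $\alpha_*$ is a supported contact form and (1) holds. Off $B$ we have $C=\{\lambda(V)>K|d\theta(V)|\}$. At a zero of $X$ off $B$ we have $\lambda=-g\,d\theta$, and elsewhere off $B$ the forms $\lambda$ and $d\theta$ are independent. This gives (2).

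For $V_t=d\Phi_t(V)$, the number $d\theta(V_t)$ is constant and $\frac d{dt}\lambda(V_t)=\lambda(V_t)+g\,d\theta(V)$. Hence
\begin{equation}\label{growth}
\lambda(V_t)-K|d\theta(V_t)|\ge e^t\bigl(\lambda(V)-K|d\theta(V)|\bigr),\qquad t\geq 0.
\end{equation}
This gives (3) off $B$. On $B$ it follows from (1).

A nonconstant orbit in $\mathcal S$ is a gradient line in a compact part of a page. It therefore converges to a zero $x_0\notin B$ of $X$ which is not a source in that page. Such zeros form a compact set. On the page, $DX(x_0)$ is self-adjoint with trace $1$, so it has one eigenvalue $\le0$ and one $\ge1$. Its third eigenvalue is $0$.

The center-stable manifold theorem \cite[Theorem III.7]{Sh} gives a ball $U$ about $x_0$ and a $C^1$ surface $H$ through $x_0$ with three properties. It is tangent at $x_0$ to the generalized eigenspaces of the two nonpositive eigenvalues. It satisfies $\Phi_1(H)\cap U\subset H$. It contains every point whose forward $\Phi_1$-iterates stay in $U$.

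Choose a closed ball $U'$ about $x_0$ in the interior of $U$, so small that $d\Phi_1$ has norm at most $2$ on $TH$ over $U'$, in a suitable metric. The points whose forward iterates stay in $U'$ form a compact subset of $H$. A vector tangent to $H$ at such a point grows at most like $2^t$, so by \eqref{growth} it is not in $C$. The interiors of finitely many balls $U'$ cover all the zeros in question. Taking preimages of the corresponding compact sets under $\Phi_1,\Phi_2,\dots$ and using (3), we obtain (4).
\end{proof}

\section{Braiding Families of Links}

Our starting point is the following result about a single link.

\begin{theorem}[\cite{Be,MM,Pa,So}]
In a contact structure supported by a rational open book, every transverse link is transversely isotopic to a braid.
\end{theorem}

A family of links may be forced to cross the binding, so we need a model for the crossings. For $a\in\C$ put $\hat a=\re a+i|\im a|$. A family of links is \emph{standard} if every $(p_0,s_0)$ with $\gamma_{p_0}(s_0)\in B$ has a neighborhood on which $z'>0$ and
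\begin{equation}\label{normal}
w_p(s)=u_p(s)\prod_{l=1}^{j}\bigl(s-a_l(p)\bigr)\bigl(s-\hat a_l(p)\bigr).
\end{equation}
Here $u$ is a unit, the unordered tuple of the $a_l(p)\in\C$ is continuous in $p$, and $a_l(p_0)=s_0$. We call $(p_0,s_0)$ a \emph{Markov point of order $j$}. Near it, the \emph{speed} $v=d\theta(\gamma')$ is
\begin{equation}\label{speed}
v=nz'+m\im\frac{u'}{u}+m\sum_{\im a_l>0}\frac{2\im a_l}{|s-a_l|^2}.
\end{equation}
This formula extends $v$ over the Markov points. The extension is smooth in $s$ and lower semicontinuous in $(p,s)$.

A \emph{Markov family} is a standard family with $v>0$ everywhere. Its members are generalized braids. Page preserving isotopies, even ones depending on $p$, preserve Markov families and their orders.

Suppose that $j=1$ and $a=iy$. The product in \eqref{normal} is $s^2+y^2$ for $y<0$ and $(s-iy)^2$ for $y>0$. As $y$ increases through $0$, the strand passes through $B$ and acquires one small positive loop around it, along which $z$ increases. This is the ordinary \emph{positive Markov move}. At a point of order $j$, there are $j$ such moves colliding.

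\begin{theorem}\label{alex}
Let $\alpha$ be a contact form supported by a rational open book, and let $P$ be a closed ball of dimension $k\geq0$. Let $\gamma$ be a family in $\T(\alpha)$ over $P$ whose restriction to $\partial P$ is a Markov family. Then $\gamma$ is homotopic in $\T(\alpha)$, relative to $\partial P$, to a Markov family. If the links over $\partial P$ are braids, then all Markov points can be taken to have order one.
\end{theorem}

We first push the unbraided part of the family into a tube where all strands are transverse to the levels. We then braid it by moving points within their levels, and restore transversality by shrinking the tube. Below, $Q$ is a closed subset of $P$, and $\rho>0$ is so small that $4\rho<1/2$ and Lemma \ref{model}(1) holds for $r\le4\rho$.

\begin{lemma}\label{push}
Let $\gamma$ be a family in $\T(\alpha_*)$ over $P$, with $\gamma_p\in\B$ for $p\in Q$. For some $\rho$, it is homotopic in $\T(\alpha_*)$, relative to $Q$, to a family satisfying
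\begin{equation}\label{mixed}
z'>0\ \text{ where }r\le4\rho,\qquad d\theta(\gamma')>0\ \text{ where }r\ge\rho.
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta=\alpha_*$ along $B$, we can choose $\rho$ so that $\gamma'\in C$ where $r\le4\rho$. Consider the compact subsets
\[
D=\{\beta(\gamma')\le0\},\qquad Z=\{r\ge\rho,\ d\theta(\gamma')\le0\}
\]
of $P\times\Lambda$. On $Z$ we have $\beta(\gamma')\ge\alpha_*(\gamma')>0$. Choose open sets with $Z\subset U_0\subset\overline U_0\subset U$, such that $\overline U$ misses $D$, $Q\times\Lambda$ and $\gamma^{-1}(B)$. On $\overline U$ we have $\gamma'\in C$, and hence $X\ne0$.

\emph{Step 1: the obstacles.} Let $\W$ be the set of $(p,x)\in P\times M$ such that either $x\in\mathcal S$, or the forward orbit of $x$ contains a point $\gamma_p(s)$ with $(p,s)\in D$. It is closed, because a limit of points that reach $\gamma(D)$ only after longer and longer times lies in $\mathcal S$.

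We claim that $\W\cap\{X\neq0\}$ is a union of compact sets $\W_1,\W_2,\dots$, each with a function $G(p,x)$ defined near it such that
\[
G=0\quad\text{and}\quad dG>0\text{ on }C\qquad\text{at the points of }\W_l.
\]
Here $G$ is $C^1$ in $x$, and $G$ and $dG=d_xG$ are continuous in $(p,x)$.

For $\mathcal S$ we use the surfaces of Lemma \ref{model}(4). For the rest we use the immersed surfaces $(s,t)\mapsto\Phi_{-t}(\gamma_p(s))$, near points with $(p,s)\in D$, $X\neq0$ and $t\ge0$. The plane spanned by $X$ and $\gamma_p'(s)$ misses $C$, since $\alpha_*(\gamma')>0\ge\beta(\gamma')$. By Lemma \ref{model}(3), so does its image under $d\Phi_{-t}$. Since $C$ is convex, local defining functions of these surfaces have the required property after a choice of sign.

\emph{Step 2: one wrinkle.} Given $l$ and $\eta>0$, we construct a homotopy in $\T(\alpha_*)$, supported in $U$ and keeping $\gamma'\in C$ on $\overline U$. It will move points by $O(\eta)$ and decrease $d\theta(\gamma')$ by at most $O(\eta)$. At its end, $d\theta(\gamma')>0$ at every point of $\overline U_0$ mapped into $\W_l$.

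On $\{X\ne0\}$ choose a vector field $Y$ with $\alpha_*(Y)=2$ and $\beta(Y)=1$. Then $Y\in C$ and $d\theta(Y)>0$. Let $\Psi$ be its local flow. Let $E\subset\overline U_0$ be the compact set mapped into $\W_l$. On $E$, both $dG(\gamma')$ and $dG(Y)$ are positive. Take a cut-off $\chi$, equal to $1$ near $E$ and supported in the part of $U$ where both are defined and positive. Fix $L>0$ with $d\theta(\gamma')+L\,dG(\gamma')\,d\theta(Y)>0$ on $E$, and put
\[
q=\chi\,\eta\tanh\bigl(L\,G(p,\gamma_p(s))/\eta\bigr),\qquad\gamma^t=\Psi_{tq}(\gamma),\quad 0\le t\le1.
\]
Then $q=O(\eta)$ and $(\gamma^t)'=\gamma'+bY+O(\eta)$, where $b\ge0$ is bounded independently of $\eta$. This gives the cone condition and the estimate for $d\theta$ when $\eta$ is small.

The vectors $(\gamma^t)'$ are bounded and $\alpha_*((\gamma^t)')$ is bounded below by a positive constant, uniformly in $\eta$. So $\gamma^t_p$ is injective on intervals of a fixed length. Being $C^0$-close to $\gamma_p$, it is an embedding.

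The function $q$ has the sign of $G$, and $dG(Y)>0$. Thus $G(\gamma^1)=0$ on the support of $\chi$ only where $G(\gamma)=0$, and such points do not move. The subset of $\overline U_0$ mapped into $\W_l$ is therefore still $E$, and on it $d\theta((\gamma^1)')>0$ by the choice of $L$. All these conclusions are $C^1$-open, so we may replace $q$ by a function smooth in $s$.

\emph{Step 3: finitely many wrinkles suffice.} Apply Step 2 to $\W_1,\W_2,\dots$ in turn, and denote the resulting families by $\gamma^{(1)},\gamma^{(2)},\dots$. These wrinkles change neither $D$ nor $\W$. Take the sum of the errors so small that $\overline U$ is always mapped into a fixed compact subset of $\{X\neq0\}$, and that every point outside $U_0$ still satisfies $r<\rho$ or $d\theta(\gamma')>0$.

After the $l$-th wrinkle there is $\delta_l>0$ such that $d\theta((\gamma^{(l)})')>\delta_l$ on the relatively open set $A_l\subset\overline U_0$ mapped within distance less than $\delta_l$ of $\W_l$. Take the sum of all later errors less than $\delta_l$. Then all later families have $d\theta(\gamma')>0$ on $A_l$.

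Let $\gamma^{(\infty)}$ be the uniform limit. The compact subset of $\overline U_0$ that it maps into $\W$ is covered by the $A_l$, and hence by finitely many of them. Since $\W$ is closed, these also cover the corresponding set for $\gamma^{(N)}$ when $N$ is large. Replace $\gamma$ by $\gamma^{(N)}$. The new set $Z$ lies in $U_0$, and its image misses $\W$.

\emph{Step 4: pushing.} There is now a time $t_0$ at which $\Phi_{t_0}$ carries $\gamma(Z)$ into $r<\rho$. The orbit segments involved form a compact subset of $P\times M$ which misses the image of $D$ and $Q\times M$. Choose $c:P\times M\to[0,1]$ equal to $1$ on these segments and to $0$ near the latter two sets. Apply the flow of $cX$ for time $t_0$.

This flow has the form $x\mapsto\Phi_{\tau(x)}(x)$ with $\tau\ge0$. By Lemma \ref{model} it preserves $C$ and $d\theta$, and it maps the tube $r<\rho$ into itself. It is the identity near $\gamma(D)$, and off $D$ we have $\gamma'\in C$, so the links stay transverse. At the end, all points with $d\theta(\gamma')\le0$ have $r<\rho$. Points with $r\le4\rho$ are not in $D$, so they have $\gamma'\in C$ and thus $z'>0$.
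\end{proof}

We next give a global form of \eqref{normal}. Let $\LL$ be a Hermitian line bundle on $M$ with a section $F$ which equals $w$ in a unitary frame over $r\le1/2$ and satisfies $|F|\ge1/2$ elsewhere. Suppose that $\gamma^*\LL$ is trivial over $P\times\Lambda$, as it is when $P$ is a ball. In a unitary trivialization, $F\circ\gamma$ becomes a family of functions $W$. In the tube, $W$ is $w$ times a unit of modulus one.

Put $\zeta=e^{2\pi is}$ on each component of $\Lambda$. For $a\ge0$ with $\log a$ integrable, let $\out(a)$ be the outer function of modulus $a$; see \cite{Du}. Thus $\log\out(a)$ is the boundary value of the holomorphic function on the disc which is real at $0$ and whose real part is the Poisson integral of $\log a$. We use the following standard facts.
\begin{itemize}
\item The operation $\out$ is multiplicative.
\item If $a$ is a family of smooth positive functions, then $\log\out(a)$ is a family of smooth functions.
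\item If $f$ is a nonzero Laurent polynomial in $\zeta$, then $\out|f|$ is the polynomial of modulus $|f|$ on the circle which has no zeros in the open disc and is positive at $0$. In bounded degree it depends continuously on $f$, and so does its logarithm near any point of the circle where $f\ne0$.
\end{itemize}
A \emph{polynomial family} is a family of Laurent polynomials of bounded degree, one for each component of $\Lambda$, none of them zero. Define
\[
f^\sharp=f\cdot\overline{\out|f|}.
\]
This operation is multiplicative, and on the circle
\begin{equation}\label{linear}
(\zeta-e^{2\pi ia})^\sharp=\max(1,|e^{2\pi ia}|)\,\zeta^{-1}(\zeta-e^{2\pi ia})(\zeta-e^{2\pi i\hat a}).
\end{equation}
Hence, for a polynomial family $f$ and a unit $u$, the family $f^\sharp u$ has the form \eqref{normal} near its zeros. The order $j$ is the multiplicity of the root of $f$.

\begin{lemma}\label{global}
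Let $\gamma$ be a standard family over a compact metric space, with $\gamma^*\LL$ trivial. Then $W^\flat=W/\overline{\out(|W|^{1/2})}$ extends to a family of smooth functions. Whenever $W=f^\sharp u$ with $u$ a unit, $W^\flat$ is $f$ times a unit. Moreover, $W=f^\sharp e^g$ for some polynomial family $f$ and some family of smooth functions $g$.
\end{lemma}

\begin{proof}
Each $W_{p_0}$ has finitely many zeros. By \eqref{normal} and \eqref{linear}, near $p_0$ we have $W=f_l^\sharp u_l$ for a polynomial family $f_l$ and a unit $u_l$. For any such factorization, $|W|^{1/2}=|f_l||u_l|^{1/2}$. So $W^\flat=f_lc_l$, with the unit $c_l=u_l/\overline{\out(|u_l|^{1/2})}$. This proves the first two claims, and $(W^\flat)^\sharp=W$.

Approximate the $c_l$ uniformly by polynomial families $\tilde c_l$. With a finite partition of unity $\chi_l(p)$, put $f=\sum\chi_lf_l\tilde c_l$. Then $f=W^\flat b$, where $b=\sum\chi_l\tilde c_l/c_l$ is close to $1$. Thus $f^\sharp=W\,b\,\overline{\out|b|}$, and the last two factors have logarithms.
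\end{proof}

A \emph{level deformation} is a homotopy through families of links which changes only the coordinate $w$, changes it only at points with $r<3\rho$, and keeps these points in $r<3\rho$. No transversality is required.

\begin{lemma}\label{level}
Let $\gamma$ be a family of links over a compact metric space $P$ which satisfies \eqref{mixed} and has $\gamma^*\LL$ trivial. Suppose that it is a Markov family over a neighborhood of $Q$. Then a level deformation, constant near $Q$, takes it to a Markov family. If the links over $Q$ are braids, then all Markov points can be taken to have order one.
\end{lemma}

\begin{proof}
\emph{Step 1: making the family standard.} By compactness and \eqref{mixed}, there is $\kappa\in(0,\rho)$ such that each link has at most one point with $r\le\kappa$ in each level. Over a compact neighborhood $V$ of $Q$, write $W=f^\sharp e^g$ by Lemma \ref{global}. Off the zeros of $W$ this reads $W=fe^{\ell}$, with $\ell=g+\overline{\log\out|f|}$. Shrinking $V$, we may extend $\ell$ from $(V\times\Lambda)\cap\{|W|\ge\kappa/4\}$ to a family of smooth functions on $P\times\Lambda$.

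Choose a polynomial family $f_0$ uniformly close to $We^{-\ell}$. By adding $\eps\zeta^N$, with $\eps$ small and then $N$ large, we arrange that $f_0'$ never vanishes and that $f_0$ has a nowhere zero coefficient in a degree that does not occur in $f$. Let $\chi(p)$ be a cut-off supported in the interior of $V$ and equal to $1$ near $Q$. Then $f_1=\chi f+(1-\chi)f_0$ is a polynomial family.

On $\{|W|>\kappa/4\}$ we have $f_1=We^{-\ell}(1+\delta)$, where $\delta$ is small and vanishes where $\chi=1$. On this set, therefore,
\[
W=f_1^\sharp e^{g_1},\qquad g_1=\ell-\log(1+\delta)-\overline{\log\out|f_1|},
\]
and $g_1=g$ where $\chi=1$. Let $\chi_1$ be a cut-off supported in this set and equal to $1$ on $\{|W|\ge\kappa/2\}$. Put
\[
W_1=f_1^\sharp\exp\bigl(\chi_1g_1+(1-\chi_1)\chi g\bigr),\qquad W_2=\frac{W_1}{1+4\kappa^{-2}|W_1-W|^2}.
\]
Then $W_2=W$ near $Q$ and on $\{|W|\ge\kappa/2\}$, and $|W_2|\le|W|+\kappa/4$ everywhere. By the choice of $\kappa$, the linear homotopy from $W$ to $W_2$ defines a level deformation. It ends in a standard family.

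If the links over $Q$ are braids, choose $V$ and $\kappa$ so that $|W|\ge\kappa$ over $V$. Then $f_1$ has no zeros on $\Lambda$ over $V$, and elsewhere $f_1=f_0$ has only simple zeros on $\Lambda$. All Markov points then have order one. The remaining steps create only points of order one.

\emph{Step 2: rotations.} Let $\Gamma\subset P\times\Lambda$ be a compact set on which $v>0$. Let $E\subset(P\setminus Q)\times B$ be a compact set with finite fibers over $P$. We show how to make $v>0$ at all points with $r\le2\rho$ and $(p,z)\in E$, while keeping $v>0$ on $\Gamma$.

Given $L,\eta>0$, there is a function $q(p,z)$, vanishing near $Q$, with
\[
|q|\le\eta,\qquad q_z\ge-\eta,\qquad q_z\ge L\ \text{ on }E.
\]
Indeed, for fixed $p_0$, take a nonnegative function of $z$ with very small integral which exceeds $L+1$ on $E_{p_0}$. It does so on $E_p$ for all $p$ near $p_0$. Patch these functions by a partition of unity in $p$, subtract the mean on each component of $B$, and integrate.

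Now rotate $w$ through the angle $\chi(r)q(p,z)$, where $\chi=1$ for $r\le2\rho$ and $\chi$ is supported in $r<3\rho$. The family stays standard, and $v$ increases by $m(\chi q)'\ge-O(\eta)$. By lower semicontinuity, $v$ is bounded below, and has a positive minimum on $\Gamma$. It suffices to take $L$ large and $\eta$ small. This rotation is rigid on the part $r\le2\rho$ of each level.

\emph{Step 3: removing shadows.} The compact set $\{v\le0\}$ lies in $\{r<\rho\}$ and misses $Q\times\Lambda$. Cover it by the interiors of finitely many compact boxes $R=P_R\times I_R$. Choose each of them inside an open box $R^+$ whose closure misses $Q\times\Lambda$, on which $r<\rho$, and on which $z$ is injective in $s$. All the deformations below preserve $z$ and the set $\{r<\rho\}$, so these properties persist.

It is enough to prove the following. If $v>0$ on a compact set $\Gamma\supset\{r\ge\rho\}$, and $R$ is one of the boxes, then we can make $v>0$ on $\Gamma\cup R$. We then start with the complement of the interiors of the boxes and add the boxes one at a time.

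First apply Step 2 to the levels at which $\gamma_p$ meets $B$, for $p\in P_R$. Afterwards $R\cap\{v\le0\}$ has a compact neighborhood $R'$ in $R$ such that, at the levels of the points of $R'$, the link does not meet $B$. Enlarge $\Gamma$ by the closure of $R\setminus R'$.

Call a point of $R^+$ \emph{free} if $w\ne0$ and the segment $[0,w]$ in its level contains no other point of the link. This is an open condition. Multiply $w$ by $\exp(i\eps^{3/2}\chi\sin(s/\eps))$, where $\chi=1$ near $R'$ and $\chi$ is supported in $R^+\cap\{w\ne0\}$. The change is $C^1$-small, so it keeps the links embedded and keeps $v>0$ on $\Gamma$.

Consider a point of $R'$ and another point in the same level with $r\le\rho$. Let $\Delta(s)$ be the difference of the arguments of $w$ along the two strands, compared at equal levels. The second strand was not changed. Before the perturbation, $\Delta''$ and $\Delta'''$ were bounded uniformly over the compact set of such pairs. After it,
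\[
|\Delta''|+\eps|\Delta'''|\ge\eps^{-1/2}-O(1)>0.
\]
Thus the solutions of $\Delta\in2\pi\Z$ cannot accumulate. It follows that the non-free points of $R'$ form a compact set with finite fibers over $P$. Apply Step 2 to their levels. Rigid rotations preserve freeness, so now every point of $Z=R\cap\{v\le0\}$ is free.

\emph{Step 4: inserting loops.} Choose an open set $U\supset Z$ whose closure lies in $R^+$ and consists of free points. There is $\kappa\in(0,\rho)$ such that, for each point of $\overline U$, the subset
\begin{equation}\label{room}
\{r<\kappa\}\cup\{te^{i\psi}w:\ 0\le t\le1,\ |\psi|<\kappa\}
\end{equation}
of its level contains no other point of the link.

Let $\chi(x)\in[0,1]$ be even, nonincreasing for $x\ge0$, equal to $1$ near $0$, and supported in $(-\frac12,\frac12)$. Let $A(x)>0$ be smooth, with $A\le x^{-2}$ everywhere, $A=x^{-2}$ for $|x|\ge\frac34$, and $A\le\kappa/(2\rho)$ for $|x|\le\frac12$. For $-1\le y\le1$ put
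\[
N_y(x)=A(x)\bigl(x-iy\chi(x)\bigr)\bigl(x-i|y|\chi(x)\bigr).
\]
For $-2\le y\le-1$, interpolate linearly between $N_{-2}=1$ and $N_{-1}$. These functions have the following properties.
\begin{itemize}
\item $N_y(x)=1$ for $|x|\ge\frac34$.
\item Each value lies in $[0,1]$ or has modulus at most $\kappa/\rho$.
\item The only zero is at $x=y=0$, where $N$ has the form \eqref{normal} with $j=1$.
\item The argument of $N_y$ is nondecreasing. It is constant for $y\le0$, and for $y>0$ its derivative is $2y(\chi-x\chi')/(x^2+y^2\chi^2)\ge0$.
\end{itemize}
Let $\omega_1$ be the argument of $N_1$, which increases from $0$ to $2\pi$. Let $\omega_0$ be a smooth nondecreasing function, equal to $0$ for $x\le-2$ and to $2\pi$ for $x\ge2$, with $\omega_0'\ge1$ on $[-1,1]$.

Choose a continuous function $\tau:P\times\Lambda\to[-2,2]$, equal to $2$ near $Z$ and to $-2$ outside a compact subset of $U$. Fix $L>\max(0,\sup(-v))$. Divide $\Lambda$ by points $s_l$ at spacing $2\eps$, and put
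\[
x_l=\frac{s-s_l}{\eps},\qquad y_l=\min(\tau(p,s_l),1),\qquad b_l=\max(\tau(p,s_l)-1,0).
\]
Multiply $w$ by
\[
\prod_lN_{y_l}(x_l)\exp\bigl(i\eps Lb_l(\omega_0-\omega_1)(x_l)\bigr).
\]
For small $\eps$ the multiplier is $1$ outside $U$. At each point at most one factor $N_{y_l}$ differs from $1$, and the exponentials contribute an angle of at most $6\pi\eps L<\kappa$. So each point stays in its set \eqref{room}. The same holds with $-2+t(\tau+2)$ in place of $\tau$, for $0\le t\le1$. This gives a level deformation, and it ends in a standard family.

If $b_l\ne0$ then $y_l=1$. Hence, when $\eps L\le1$, the argument of the $l$-th factor has $s$-derivative at least $Lb_l\omega_0'(x_l)\ge0$. Thus $v$ decreases nowhere. For small $\eps$, each point of $Z$ has $|x_l|\le1$ for some $l$ with $b_l=1$, and there $v$ increases by at least $L$. Now $v>0$ on $\Gamma\cup R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alex}]
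After a homotopy relative to $\partial P$, we may assume that $\gamma$ is constant along the lines of a closed collar $V$ of $\partial P$. It is then a Markov family over $V$. Let $Q$ be a smaller closed collar.

Suppose first that $\alpha=\alpha_*$. Apply Lemma \ref{push} relative to $V$. Then Lemma \ref{level} gives a level deformation $\gamma^t$, constant near $Q$, which ends in a Markov family $\gamma^1$. Let $R_c$, $0<c\le1$, be diffeomorphisms supported in $r<4\rho$ which change only $r$, equal $w\mapsto cw$ on $r\le3\rho$, and satisfy $R_1=\mathrm{id}$.

In the tube, transversality means $z'+Kr^2d\theta(\gamma')>0$. At points with $3\rho\le r\le4\rho$ both terms are positive, and they remain so under $R_c$. At points with $r\le3\rho$, the map $R_c$ multiplies the second term by $c^2$. Hence $R_c\gamma^0$ and $R_c\gamma^1$ are transverse for all $c$, and $R_{c_0}\gamma^t$ is transverse for all $t$ if $c_0$ is small. Choose $c(p)$ equal to $1$ on $Q$ and to $c_0$ wherever the deformation is not constant. Contract to $R_{c(p)}\gamma^0$, follow $R_{c(p)}\gamma^t$, and expand to $\gamma^1$. This is the required homotopy, and it is constant over $Q$.

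For general $\alpha$, use Lemma \ref{interp} with $\alpha_0=\alpha$ and $\alpha_1=\alpha_*$. By part (2) of that lemma, the case just proved also holds for each $\alpha_{1,T}$. Choose $T$ so large that, on the contractible set of parameters
\[
\Omega=(\{0\}\times[0,\infty))\cup([0,1]\times[T,\infty)),
\]
all the forms are contact and $\gamma|_V$ is transverse to all of them. The spaces of transverse links form a bundle over $\Omega$.

Lift the path $(0,0)\to(0,T)\to(1,T)$ to a homotopy of $\gamma$ which is constant over $V$. In the fiber over $(1,T)$, deform the result relative to $Q$ to a Markov family $\tilde\gamma$. For large $T'$, the family $\tilde\gamma$ is transverse to every form on the path $(1,T)\to(1,T')\to(0,T')$. The whole path is homotopic in $\Omega$ to the segment from $(0,0)$ to $(0,T')$. Lifting this homotopy gives families $\gamma^\tau$ in $\T(\alpha+\tau\mu)$, for $0\le\tau\le T'$, which join $\gamma$ to $\tilde\gamma$ and are constant over $Q$.

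Let $\psi_\tau$ be the Gray isotopy of $\alpha+\tau\mu$. Choose $\chi:P\to[0,1]$ equal to $0$ on $\partial P$ and to $1$ outside $Q$. Then $\psi_{\tau\chi(p)}^{-1}\circ\gamma_p^\tau$ is a homotopy in $\T(\alpha)$ relative to $\partial P$. Since $\psi$ is page preserving, it ends in a Markov family with the same orders as $\tilde\gamma$.
\end{proof}

\section{Markov's Theorem with Parameters}

The known transverse Markov theorem is a statement about paths.

\begin{theorem}[\cite{OS,Wr,Pa}]
Two braids in an integral open book are transversely isotopic if and only if they are related by braid isotopies and positive Markov moves and their inverses.
\end{theorem}

The following theorem extends it to all homotopy groups.

\begin{theorem}\label{equiv}
Let $\alpha$ be a contact form supported by a rational open book. Then both inclusions
\[
\B\ \longleftarrow\ \B\cap\T(\alpha)\ \longrightarrow\ \T(\alpha)
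\]
are weak homotopy equivalences.
\end{theorem}

\begin{proof}
Let $\psi_\tau$ be the Gray isotopy of $\alpha+\tau\mu$. By Lemma \ref{interp}, the maps $\psi_\tau^{-1}$ preserve both $\B$ and $\B\cap\T(\alpha)$. For large $\tau$ they carry any given compact family in $\B$ into $\B\cap\T(\alpha)$. Hence the left inclusion is a weak equivalence.

For the right inclusion, take a family in $\T(\alpha)$ over a ball $P$ whose restriction $\gamma$ to $\partial P$ lies in $\B$. We must deform it into $\B\cap\T(\alpha)$, keeping the boundary there. By Theorem \ref{alex}, it is enough to deform $\gamma$ within $\B\cap\T(\alpha)$ to a Markov family. It is even enough to do this within $\B$, since we may then apply $\psi_\tau^{-1}$ to the whole deformation.

Choose $\rho$ so small that $\gamma$ satisfies \eqref{mixed} and each link has at most one point with $r\le4\rho$ in each level. The bundle $\gamma^*\LL$ is trivial, because $\gamma$ extends over $P$. Lemma \ref{level}, with $Q=\emptyset$, gives a Markov family $\gamma^1$. It differs from $\gamma$ only in the coordinate $w$, and only where $r<3\rho$.

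Let $\chi:\partial P\times\Lambda\to[0,1]$ be a cut-off which is $0$ where $r\circ\gamma\le3\rho$ and $1$ where $r\circ\gamma\ge7\rho/2$. In both families, multiply $w$ by $1-t+t\chi$, for $0\le t\le1$. The curves remain embedded, by the choice of $\rho$. Off $B$ the speed is unchanged. At every zero of the new $w$ we also have $w'=0$. So both homotopies lie in $\B$, and at $t=1$ they reach the same family.
\end{proof}

Define the \emph{weight} of a link in a Markov family to be the sum of $2j-1$ over its Markov points, where $j$ is the order.

\begin{theorem}\label{weight}
In Theorem \ref{alex}, suppose that all links over $\partial P$ have weight at most $k=\dim P$. Then the Markov family can be chosen so that all its links have weight at most $k$. If the links over $\partial P$ are braids, then each link can be taken to have at most $k$ Markov points, all of order one.
\end{theorem}

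\begin{proof}
Let $\gamma$ be the family given by Theorem \ref{alex}, and write $W=f^\sharp u$ by Lemma \ref{global}. The weight is the sum of $2j-1$ over the roots of $f$ on $\Lambda$, where $j$ is the multiplicity. Both the weight and the largest multiplicity are upper semicontinuous in $f$.

A root of multiplicity $j$ at a given point imposes $2j$ real linear conditions. The conditions at distinct points are independent unless they force a polynomial to vanish, and each point has one degree of freedom. Thus, among nonzero polynomials of bounded degree, those of weight greater than $k$ form a closed semialgebraic set of codimension greater than $k$. By general position, there is a polynomial family $\tilde f$ which avoids this set, is arbitrarily close to $f$, and equals $f$ over $\partial P$.

Take a cut-off $\chi$ supported in a thin tube and equal to $1$ near the zeros of $W$. Replace $W$ by $\chi\tilde f^\sharp u+(1-\chi)W$. This is a $C^\infty$-small change, so it is realized by a homotopy in $\T(\alpha)$. The new family is standard, and its Markov points are given by the roots of $\tilde f$. Its speed is still positive, because \eqref{speed} is lower semicontinuous in the roots and in $u$.
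\end{proof}

\begin{corollary}
Let $\alpha$ be a contact form supported by a rational open book.
\begin{enumerate}
\item Every transverse isotopy between two braids is homotopic, with fixed ends, to a finite sequence of braid isotopies and positive Markov moves and their inverses. Two transverse braids are transversely isotopic if and only if they are related by such a sequence.
\item A closed sequence of this kind in $\T(\alpha)$ is null-homotopic if and only if it bounds a Markov family in $\T(\alpha)$, over the disc, in which each link has at most two Markov points, all of order one.
\end{enumerate}
\end{corollary}

\begin{proof}
For $k=1$, take $\tilde f$ in the last proof to be a generic polygonal path. It has a root on $\Lambda$ at only finitely many times. At each of them there is a single simple root, which crosses the circle. This proves the first claim of (1). Conversely, a sequence of moves is a path in $\B$, so its ends are transversely isotopic by Theorem \ref{equiv}. Part (2) is the case $k=2$ of Theorem \ref{weight}.
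\end{proof}

Finally, we show that no order can be left out.

\begin{theorem}\label{sharp}
Let $\alpha$ be supported by a rational open book, let $j\ge1$, and let $P$ be a ball of dimension $2j-1$. There is a Markov family of transverse knots over $P$ with the following properties. Over $\partial P$, all its Markov points have order less than $j$. Every Markov family over $P$ which agrees with it over $\partial P$ has a Markov point of order at least $j$.
\end{theorem}

\begin{proof}
Let $P$ be the unit ball in $\C^{j-1}\times i\R$, with points $p=(c_0,\dots,c_{j-1})$. Put $c_j=1$ and
\[
f_p(s)=e^{\pi ijs}\sum_{l=0}^{j}c_l\sin^l(\pi s)\cos^{j-l}(\pi s).
\]
This is a nonzero polynomial in $\zeta$. Near one component of $B$, define $\gamma_p$ by $z=2\pi s$ and $w=\eps\zeta^Nf_p^\sharp$. The speed is positive when $N$ is large, and the knots are transverse when $\eps$ is small. So $\gamma$ is a Markov family.

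We have $f_p(\frac12)\neq0$. For $s\ne\frac12$, the function $f_p$ is a unit times $\sum c_lx^l$, where $x=\tan\pi s$. This polynomial has a real root $x_0$ of multiplicity $j$ only if $c_{j-1}=-jx_0$. Since $c_{j-1}$ is imaginary, this forces $x_0=0$ and $p=0$. Therefore the map
\[
P\times\Lambda\to\C^j,\qquad(p,s)\mapsto\bigl(f_p(s),f_p'(s),\dots,f_p^{(j-1)}(s)\bigr),
\]
vanishes only at $(0,0)$. In terms of $x$, and without the unit, its linear part there is
\[
\bigl(c_0,\ c_1,\ \dots,\ (j-2)!\,c_{j-2},\ (j-1)!\,(c_{j-1}+jx)\bigr),
\]
which is invertible. So its restriction $\partial P\times\Lambda\to\C^j\setminus0\simeq S^{2j-1}$ has degree $\pm1$.

For $j=1$, the two boundary braids have different intersection numbers with a page, so they are not joined by a path of braids.

Let $j\ge2$, and suppose that some Markov family over $P$ with the same boundary values has only points of order less than $j$. By Lemma \ref{global}, its function $W^\flat$ has only zeros of order less than $j$, and over $\partial P$ it equals $f$ times a unit. Since $\partial P$ is simply connected, this unit extends to a unit on $P\times\Lambda$. Dividing by it, we extend $f|_{\partial P}$ to a family over $P$ with only zeros of order less than $j$. The $(j-1)$-jet of this extension never vanishes. This contradicts the degree computed above.
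\end{proof}

\end{document}
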